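\documentclass[conference,letterpaper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{tikz, pgfplots}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{construction}{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tO}{\widetilde{O}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Constructions of Batch Codes from PIR Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
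In a primitive $k$-batch code, any $k$ requests for information bits, with repetitions allowed, can be served from pairwise disjoint sets of coordinates. A $k$-PIR code must do this only when all the requests coincide. We prove that a systematic linear $k$-PIR code of dimension $n$ and redundancy $r\le n$, with recovering sets of size at most $Q$, yields a linear $k$-batch code of redundancy $\tO(\min\{r+kQ+\sqrt n,\sqrt{nr}\})$. With PIR codes from finite geometry, this lowers the best published exponent of the redundancy for $k=n^\epsilon$ at every $\epsilon\in(0,1)$, for example from $0.931$ to $0.805$ at $\epsilon=1/3$ and from $0.976$ to $0.897$ at $\epsilon=1/2$. In particular, the bound $O(k^{3/2}\sqrt n\log n)$ of Polyanskii and Vorobyev improves to $\tO(k\sqrt n)$, and by a further power of $n$ whenever $\epsilon>1/4$. We also attain $\tO(k\sqrt n)$ by a deterministic polynomial-time construction.
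\end{abstract}

\section{Introduction}
Batch codes, introduced by Ishai et al.~\cite{ikos}, distribute a database among servers so that many users can read from it at once without overloading any server. We study the primitive multiset version. Each server holds one encoded bit and answers at most one user, and several users may want the same bit. The problem is to serve any $k$ users of an $n$-bit database with as few additional servers as possible.

Codes for private information retrieval (PIR codes)~\cite{fvy} solve the special case in which all $k$ users want the same bit. Their published redundancy is much smaller than that of batch codes, because the recovering sets of different bits are allowed to intersect. This paper shows how to remove such intersections at a low cost.

\subsection{Notation}
All codes are binary and linear, and logarithms are to base two. We write $[n]=\{1,\ldots,n\}$ and $\ell=\lceil\log n\rceil$, and $\tO$ hides a fixed power of $\log n$. The dimension $n$ is assumed to be large.

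Let a code map $x_1,\ldots,x_n$ to $y_1,\ldots,y_N$. Its \textit{redundancy} is $N-n$, and it is \textit{systematic} if $y_i=x_i$ for $i\in[n]$. A set $R\subset[N]$ is a \textit{recovering set} for $x_i$ if $x_i$ is a linear combination of the bits $y_j$, $j\in R$.

\begin{definition}
A code is a \textit{$k$-batch code} if for all $i_1,\ldots,i_k\in[n]$, not necessarily distinct, the bits $x_{i_1},\ldots,x_{i_k}$ have pairwise disjoint recovering sets. It is a \textit{$k$-PIR code} if this holds whenever $i_1=\dots=i_k$.
\end{definition}

Let $r_B(n,k)$ be the least redundancy of a $k$-batch code of dimension $n$, and let $r_P(n,k)$ be that of a systematic $k$-PIR code. For $0<\epsilon<1$ put
$$
\delta(\epsilon):=\limsup_{n\to\infty}\,\log_n r_B(n,\lfloor n^\epsilon\rfloor).
$$

\begin{definition}
In a systematic $k$-PIR code, fix $k$ disjoint recovering sets for each $x_i$. The \textit{footprint} $Z_i\subset[n]$ is the set of information coordinates in their union. An \textit{$(n,k,r,\Delta)$-PIR code} is such a code of dimension $n$ and redundancy at most $r$, with $|Z_i|\le\Delta$ for all $i$.
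\end{definition}

We use two operations on systematic codes. \textit{Shortening} sets some information bits to zero and deletes them. A \textit{direct sum} encodes disjoint groups of bits separately. Both preserve the PIR and batch properties, and neither enlarges a footprint.

\subsection{Related Work}
Batch codes have been built from expanders, subcubes and smooth codes~\cite{ikos}, from graphs without short cycles~\cite{rsdg}, and from arrays and multiplicity codes~\cite{ay}. Fixed $k$ was treated in~\cite{vy}. Polyanskii and Vorobyev~\cite{pv} used random subsets of lines in an affine plane, and gave explicit codes from families of subspaces now called almost affinely disjoint. Such families of optimal order have since been constructed~\cite{aoo}. The resulting codes have redundancy of order $k^{3/2}\sqrt n$. For variants of the model see~\cite{ke,dhrst}.

For large $k$, the best published codes~\cite{ppv,hppvy} use lifted Reed--Solomon codes~\cite{gks}, multiplicity codes~\cite{ksy} and their combination~\cite{lwlift}. Their rates involve constants $\gamma_m=m-\log\lambda_m$, where $\lambda_m$ is the largest eigenvalue of a matrix given in~\cite{hppvy}. One has $0<\gamma_m\le-\log(1-2^{-m})$, $\gamma_2=2-\log3$, $\gamma_3\approx0.1448$ and $\gamma_4\approx0.0417$. The best published upper bounds that we know of are the following.
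\begin{enumerate}
\item $r_B(n,k)=O(k^{3/2}\sqrt n\log n)$ for $k=o(n^{1/3}/\log n)$, \cite{pv}.
\item $\delta(\epsilon)\le1-\gamma_m(1-\frac1m-\epsilon)$ for $m\ge2$ and $1-\frac2m\le\epsilon\le1-\frac1m$, \cite{ppv,hppvy}.
\item For $\epsilon\ge0.648$ the best bounds are derived from PIR codes~\cite{ay,hppvy}. A $t$-PIR code with recovering sets of size $Q$ greedily serves about $t/Q$ arbitrary requests. For binary multiplicity codes this gives $\delta(\epsilon)\le1-\frac{m(1-\epsilon)-2}{4m(m-1)}$ when $m>\frac{2}{1-\epsilon}$, and lifting gains little in this range.
\end{enumerate}
In the other direction, Li and Wootters~\cite{lw} proved that for $k\ge3$ every systematic linear $k$-batch code has redundancy
\begin{equation}\label{eq:lower}
\Omega(\sqrt{nk}).
\end{equation}

\subsection{Our contribution}
Our main result, Theorem~\ref{thm:main}, turns any systematic $k$-PIR code into a systematic $k$-batch code with the same $k$. Up to logarithmic factors and a term $\sqrt n$, the added redundancy is the size of one footprint. Table~\ref{tab:summary} lists this bound and some consequences.

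\begin{table}[h]
\caption{New Bounds for Binary Batch Codes}
\label{tab:summary}
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
Construction & Assumption & $r_B(n,k)$\\
\hline
Theorem~\ref{thm:main} & $(n,k,r,\Delta)$-PIR code & $\tO(r+\Delta+\sqrt n)$\\
\hline
Corollary~\ref{cor:mean} & $1\le r_P(n,k)\le n$ & $\tO(\sqrt{n\,r_P(n,k)})$\\
\hline
Theorem~\ref{thm:exp}(a) & $n^{0.3}\le k\le n^{0.41}$ & $O(n^{0.707}k^{0.294})$\\
\hline
Theorem~\ref{thm:exp}(b) & $n^{0.42}\le k\le n^{0.63}$ & $O(k^{0.793}\sqrt n)$\\
\hline
Theorem~\ref{thm:explicit} (explicit) & $k\le\sqrt n$ & $\tO(k\sqrt n)$\\
\hline
\end{tabular}
\end{table}

Theorem~\ref{thm:exp} improves the bounds 1)--3) for every $\epsilon\in(0,1)$; see Table~\ref{tab:values} and Figure~\ref{fig:plot}. As $\epsilon\to1$ it gives $1-\delta(\epsilon)\ge(\frac14-o(1))(1-\epsilon)^2$, where 3) gives the constant $\frac1{32}$. We do not reach the lower bound~\eqref{eq:lower}, except for batches in which no bit is requested many times (Remark~\ref{rem:mult}).

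\begin{table}[h]
\caption{Exponents of the Redundancy, Rounded Up}
\label{tab:values}
\centering
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\epsilon$ & $1/4$ & $1/3$ & $2/5$ & $1/2$ & $3/5$ & $3/4$\\
\hline
Bounds 1)--3) & .875 & .931 & .959 & .976 & .991 & .998\\
Theorem~\ref{thm:exp} & .750 & .805 & .825 & .897 & .947 & .986\\
Lower bound \eqref{eq:lower} & .625 & .667 & .700 & .750 & .800 & .875\\
\hline
\end{tabular}
\end{table}

\begin{figure}
\centering
\begin{tikzpicture}
\begin{axis}[width=8.6cm,height=6.6cm,xmin=0,xmax=1,ymin=0.48,ymax=1.02,
legend pos=south east,xlabel={$\epsilon$},ylabel={exponent of the redundancy}]
\addplot[red,thick] coordinates {(0,0.5) (0.2696,0.9044) (0.4107,0.9629) (0.6329,0.9951) (0.648,0.9957) (0.75,0.9979) (0.9,0.9997) (1,1)};
\addlegendentry{Bounds 1)--3)}
\addplot[blue,thick] coordinates {(0,0.5) (0.25,0.75) (0.274,0.7722) (0.2957,0.7885) (0.3203,0.8006) (0.4141,0.8281) (0.5521,0.9375) (0.636,0.954) (0.665,0.9747) (0.7,0.98) (0.75,0.9859) (0.8,0.9908) (0.9,0.9976) (1,1)};
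\addlegendentry{Theorem~\ref{thm:exp}}
\addplot[black,dashed,thick] coordinates {(0,0.5) (1,1)};
\addlegendentry{Lower bound~\cite{lw}}
\end{axis}
\end{tikzpicture}
\caption{Bounds for systematic binary $n^\epsilon$-batch codes}
\label{fig:plot}
\end{figure}

Several ingredients are borrowed. Choosing recovering sets at random and absorbing a logarithmic load by replication is an idea of Ishai et al.~\cite{ikos}, as is the use of Hall's theorem. We can afford to replicate only the parity bits. Collisions on information bits are resolved by short erasure codes on random blocks, a device related to the distance amplification of~\cite{ael,kmrs}.

\subsection{Outline}
Section~\ref{sec:random} proves the general transformation by the probabilistic method. Section~\ref{sec:geometry} applies it to codes from affine planes and spaces. Section~\ref{sec:explicit} gives the deterministic construction, and Section~\ref{sec:conclusion} states what remains open. The lemmas and propositions are proved in the Appendix.

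\section{Random Construction of Batch Codes}\label{sec:random}
Each request will start from a random recovering set of a PIR code. Together these sets contain about $\Delta$ information bits. We arrange that only about $\Delta^2/n$ of these bits are wanted twice, and supply the extra copies from blocks of size about $n/\Delta$. A block of this size is almost disjoint from everything else that is read.

\begin{theorem}\label{thm:main}
If $k\le n$ and an $(n,k,r,\Delta)$-PIR code exists, then there is a systematic $k$-batch code showing that
$$
r_B(n,k)=O\big(r\log^2n+(\Delta+\sqrt n)\log^5n\big).
$$
\end{theorem}

We use two standard facts. First, let random variables $X_1,\ldots,X_s\in[0,\lambda]$ be revealed in turn. Suppose that the conditional mean of $X_a$ given the past is at most $\lambda p_a$, where the $p_a$ are constants with sum at most $1$. Since $2^y\le1+y$ on $[0,1]$, we have $\E2^{\sum X_a/\lambda}\le e$, and so
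\begin{equation}\label{eq:tail}
\Pr\Big(\sum\nolimits_a X_a\ge\lambda z\Big)\le e\,2^{-z}.
\end{equation}

Second, a set $B$ of information bits can be \textit{protected against $L$ erasures} by $O(L\log n)$ check bits. That is, any $L$ bits of $B$ can be recovered from the check bits and the other bits of $B$. To do so, take distinct elements $\omega_j$ in a field of characteristic two and size $O(n)$, and store the sums $\sum_{j\in B}\omega_j^tx_j$, $0\le t<L$, in binary.

In the next two lemmas, $b$ is an integer with $\sqrt n\le b\le2n$, and $\beta:=b^2/n$. A \textit{pattern} is a set $I\subset[n]$ with weights $\pi_i=k_i/k$, $i\in I$, where the $k_i$ are positive integers with sum at most $k\le n$. The first lemma says that, given a few permuted copies of a code, the footprints in any pattern can be made to overlap about as little as random sets.

\begin{lemma}\label{lem:perm}
Let $Z_1,\ldots,Z_n\subset[n]$ have size at most $b$, and let every element of $[n]$ lie in at most $b$ of them. There are permutations $\sigma_1,\ldots,\sigma_{3\ell}$ of $[n]$ such that the sets $Z_i^d:=\sigma_d^{-1}(Z_{\sigma_d(i)})$ have the following property. For every pattern there is a map $d:I\to[3\ell]$ with
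\begin{equation}\label{eq:overlap}
\sum_{i,i'\in I,\ i<i'}\pi_i\pi_{i'}\big|Z_i^{d(i)}\cap Z_{i'}^{d(i')}\big|\le70\beta\ell.
\end{equation}
\end{lemma}

The parts of a partition are called \textit{blocks}. They may be empty, and blocks of different partitions count as different. For a family $\cU$ of blocks put
$$
\exc(\cU):=\sum_{B\in\cU}|B|-\Big|\bigcup_{B\in\cU}B\Big|.
$$

\begin{lemma}\label{lem:blocks}
Let $T\le\ell^3$, and let $\cZ$ be a family of at most $3\ell n$ subsets of $[n]$, each of size at most $b$. There are $T$ partitions of $[n]$, each into $b$ blocks, such that
\begin{enumerate}
\item $|B\cap Z|\le3\ell$ for every block $B$ and every $Z\in\cZ$;
\item $\exc(\cU)\le104\ell|\cU|$ for every family $\cU$ of at most $140\beta\ell$ blocks.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\Delta\le n$. We may also assume $r\le n^2$, since $k$-fold replication is a $k$-batch code. Put $b=\lceil\max(2\Delta,\sqrt n)\rceil$. At most $n\Delta/b\le n/2$ information coordinates lie in more than $b$ footprints. Shorten the code at these coordinates, take the direct sum of two copies, and shorten to dimension $n$. The result is an $(n,k,2r,\Delta)$-PIR code whose footprints satisfy the hypothesis of Lemma~\ref{lem:perm}.

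\emph{The code.} Take the permutations from Lemma~\ref{lem:perm}. For each $d\in[3\ell]$, encode $x$ by the PIR code with $x_i$ placed in position $\sigma_d(i)$. In this $d$th encoding the footprint of $x_i$ is $Z_i^d$. Apply Lemma~\ref{lem:blocks} to the family of all $Z_i^d$, with $T=6\ell^2$. The batch code stores
\begin{enumerate}
\item the bits $x_1,\ldots,x_n$, once;
\item $3\ell$ copies of every parity bit of each of the $3\ell$ encodings;
\item for each block, check bits protecting it against $7\ell^2$ erasures.
\end{enumerate}
Its redundancy is $O(r\ell^2+Tb\ell^3)=O(r\ell^2+b\ell^5)$. Now fix a batch in which $x_i$ is requested $k_i$ times, $i\in I$, and take the map $d$ from Lemma~\ref{lem:perm}.

\emph{Step 1: initial recovering sets.} Independently for each $i\in I$, choose uniformly $k_i$ of the $k$ recovering sets of $x_i$ in encoding $d(i)$, and give one to each request for $x_i$. Let $S_i$ be the set of information coordinates in these $k_i$ sets, and let $S=\bigcup_iS_i$. Then $S_i\subset Z_i^{d(i)}$, and each element of $Z_i^{d(i)}$ lies in $S_i$ with probability $\pi_i$.

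Assign each $j\in S$ to one of the requests whose set contains it. Every other such request gives up $j$ and makes a \textit{demand} at $j$. We claim that with positive probability all of the following hold:
\begin{itemize}
\item[(i)] there are at most $140\beta\ell$ demands;
\item[(ii)] every parity bit lies in at most $3\ell$ chosen sets;
\item[(iii)] $\sum_i|S_i\cap B|\le6\ell^2$ for every block $B$.
\end{itemize}
Sets chosen for the same $i$ are disjoint, so the number of demands is at most $\sum_{i<i'}|S_i\cap S_{i'}|$. The mean of this sum is the left side of~\eqref{eq:overlap}. Hence (i) fails with probability at most $1/2$.

A fixed parity bit is used at most once for each $i$, with probability at most $\pi_i$. By~\eqref{eq:tail} it violates (ii) with probability at most $en^{-3}$, and there are $O(n^2\ell)$ parity bits. For a fixed block, $|S_i\cap B|$ is at most $3\ell$ and has mean at most $3\ell\pi_i$. By~\eqref{eq:tail} the block violates (iii) with probability at most $en^{-2}$, and there are $O(n\ell^2)$ blocks. This proves the claim.

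Fix a choice satisfying (i)--(iii). By (ii), every request can be given its own copies of the parity bits it needs. It remains to meet the demands.

\emph{Step 2: a block for each demand.} Every demand lies in $T$ blocks, and by (iii) every block contains at most $T$ demands. By Hall's theorem, the demands can be matched to distinct blocks containing them. Let $\cU$ be the family of matched blocks. By (i), $|\cU|\le140\beta\ell$.

\emph{Step 3: reading the blocks.} Let $\cU'\subset\cU$ be nonempty. Count the pairs $(j,B)$ such that $j\in B\in\cU'$ and $j$ also lies in another block of $\cU'$. A coordinate in $c\ge2$ blocks contributes $c\le2(c-1)$ pairs, so the count is at most $2\exc(\cU')\le208\ell|\cU'|$. Thus some block of $\cU'$ shares at most $208\ell$ coordinates with the rest of $\cU'$. Removing such blocks one at a time and reversing the order, we enumerate $\cU$ as $B_1,B_2,\ldots$ so that
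$$
|B_t\cap(B_1\cup\dots\cup B_{t-1})|\le208\ell\quad\text{for all }t.
$$

Give the request whose demand is matched to $B_t$ the check bits of $B_t$ and the coordinates
$$
B_t\setminus(S\cup B_1\cup\dots\cup B_{t-1}).
$$
By (iii), it lacks at most $6\ell^2+208\ell\le7\ell^2$ bits of $B_t$. It therefore recovers all of $B_t$, including the demanded bit. No coordinate has been given to two requests. Each request can now compute every bit of its initial recovering set, and hence the bit it asked for.
\end{proof}

A direct sum of short codes has small footprints, so we also get a bound with no assumption on the recovering sets.

\begin{corollary}\label{cor:mean}
For $k\le n$ and every positive integer $n_0$,
\begin{equation}\label{eq:sum}
r_B(n,k)=\tO\big(\lceil n/n_0\rceil\,r_P(n_0,k)+n_0+\sqrt n\big).
\end{equation}
In particular, $r_B(n,k)=\tO(\sqrt{n\,r_P(n,k)})$ whenever $1\le r_P(n,k)\le n$.
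\end{corollary}
\begin{proof}
Shorten a direct sum of $\lceil n/n_0\rceil$ optimal PIR codes of dimension $n_0$, and apply Theorem~\ref{thm:main} with $\Delta=n_0$. For the second claim take $n_0=\lceil\sqrt{n\,r_P(n,k)}\,\rceil\le n$. Shortening shows that $r_P(n_0,k)\le r_P(n,k)$.
\end{proof}

\begin{remark}\label{rem:mult}
If no bit is requested more than $\ell$ times, then the protected blocks alone give redundancy $\tO(\sqrt{nk})$ for all $k\le n$. Take $b=\lceil\sqrt{nk}\,\rceil$ and $T=\ell^3$, and treat every request as a demand. If some demands at $v$ coordinates outnumbered the blocks containing these coordinates, Lemma~\ref{lem:blocks} would give $v(T-1)\le104\ell^2v$, which is false. So Hall's theorem applies, and Step~3 with $S=\emptyset$ finishes the argument. The proof of~\eqref{eq:lower} in~\cite{lw} requests each bit at most three times, so this is optimal for systematic codes up to logarithmic factors.
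\end{remark}

\section{Batch Codes from Finite Geometry}\label{sec:geometry}
We apply Theorem~\ref{thm:main} to two families of PIR codes. The first uses $k$ parallel classes of lines in an affine plane. Below, the case $u=0$ is the usual count of lines, and $u=1$ is the classical bound $3^h$ on the $2$-rank of the plane (see~\cite{gks}). Saving redundancy by imposing only some of the line checks is the idea of partially lifted codes~\cite{fgw}.

\begin{proposition}\label{prop:plane}
Let $q=2^h\ge8$, $k\le q$ and $0\le u\le1$. For some $n_0\ge q^2/2$ there is an $(n_0,\,k,\,k^{1-u}(1+2^u)^h,\,kq)$-PIR code.
\end{proposition}

The second family consists of lifted multiplicity codes. We store them in a basis of directional derivatives, which are the quantities computed by the decoder of~\cite{ksy}.

\begin{proposition}\label{prop:mult}
Fix $m\ge2$, and let $q$ and $s\le q/2$ be powers of two. There is a systematic $(q^{m-1}/(2s))$-PIR code of length $N=\binom{s+m-1}{m}q^m\log q$ and redundancy $O(Ns^{-1}(q/s)^{-\gamma_m})$.
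\end{proposition}

Put $\epsilon_m:=(m-1)/(m+\gamma_m)$ and $c_m:=m-1-(m-2)\gamma_m$. In particular, $\epsilon_2=1/(4-\log3)\approx0.414$.

\begin{theorem}\label{thm:exp}
The following bounds hold.

\emph{(a)} For $0<\epsilon\le\epsilon_2$,
$$
\delta(\epsilon)\le\epsilon+\min_{0\le u\le1}\frac{1-u\epsilon}{3-\log(1+2^u)}.
$$
The right side is at most $\frac12+\epsilon$, and is smaller if $\epsilon>\frac14$.

\emph{(b)} For $m\ge2$ and $\epsilon_m\le\epsilon\le\frac{m-1}{m-\gamma_m}$,
$$
\delta(\epsilon)\le\frac12+\frac{m-\gamma_m}{2(m-1)}\,\epsilon.
$$

\emph{(c)} For $m\ge3$ and $\frac{m-2}{2m+1}\le\epsilon\le\epsilon_m$,
$$
\delta(\epsilon)\le1-\frac{c_m-m(1-2\gamma_m)\epsilon}{m^2+c_m}.
$$
\end{theorem}
\begin{proof}
Let $k=\lfloor n^\epsilon\rfloor$.

(a) Let $\theta$ be the minimum, attained at $u$. The fraction equals $1/2$ at $u=0$, where its derivative is $(1/4-\epsilon)/2$. This proves the last assertion and shows that $\theta\le1/2$. The inequality $\theta\ge\epsilon$ is equivalent to $\epsilon(3-\log(1+2^{-u}))\le1$, which holds because $\epsilon\le\epsilon_2$.

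Let $q$ be the least power of two with $q\ge n^\theta$, so that $k\le q\le2\sqrt n$. Take the direct sum of $\lceil2n/q^2\rceil$ codes from Proposition~\ref{prop:plane} and shorten it to dimension $n$. Its footprints have size $O(n^{\epsilon+\theta})$, and its redundancy is
$$
O\big(nk^{1-u}q^{\log(1+2^u)-2}\big)=O(n^{\epsilon+\theta}).
$$
Since $\theta\ge(1-\epsilon)/2$, we have $\epsilon+\theta\ge1/2$. Theorem~\ref{thm:main} gives the claim.

(b) Use Proposition~\ref{prop:mult} with $s=1$ and the least power of two $q$ such that $q^{m-1}\ge2n^\epsilon$. The code has dimension at least $q^m$ and redundancy $\tO(q^{m-\gamma_m})$. The two conditions on $\epsilon$ give $n\le q^{m+\gamma_m}$ and $q^{m-\gamma_m}=O(n)$. Hence $n_0:=\lceil\sqrt{nq^{m-\gamma_m}}\,\rceil$ satisfies $n_0\le q^m$ and $n_0=O(n)$. Shorten the code to dimension $n_0$. Then~\eqref{eq:sum} gives $r_B(n,k)=\tO(n_0)$, as required.

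(c) For $0\le\alpha\le1$ put $\kappa=\alpha+(1-\alpha)\gamma_m$ and $\nu=m(1+\alpha)+\kappa$. The ratio $(m-1-\alpha)/\nu$ equals $\epsilon_m$ at $\alpha=0$ and $\frac{m-2}{2m+1}$ at $\alpha=1$. Choose $\alpha$ so that it equals $\epsilon$. Let $q$ be the least power of two with $q\ge2n^{1/\nu}$, and let $s$ be the largest power of two with $s\le\min(q^\alpha,q/2)$.

Then $q^{m-1}/(2s)\ge k$. The code of Proposition~\ref{prop:mult} has dimension $n_0=\Theta(q^{\nu-\kappa}\log q)$ and redundancy $O(n_0q^{-\kappa})$. By~\eqref{eq:sum}, $\delta(\epsilon)\le1-\kappa/\nu$. To obtain the stated form, divide the identity
$$
(m^2+c_m)\kappa+m(1-2\gamma_m)(m-1-\alpha)=c_m\nu
$$
by $\nu$.
\end{proof}

The first three columns of Table~\ref{tab:values} come from (a), and the fourth from (b) with $m=2$. The last two come from (c) with $m=3$ and $m=8$. The estimate as $\epsilon\to1$ follows from (c) with $m=\lceil2/(1-\epsilon)\rceil$.

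\section{Explicit Construction of Batch Codes}\label{sec:explicit}
Lemmas~\ref{lem:perm} and~\ref{lem:blocks} impose superpolynomially many conditions. For the affine plane, polynomially many conditions suffice, and they can be met by the method of conditional expectations~\cite{rag}.

\begin{lemma}\label{lem:derand}
Given $M$ subsets of a finite set $P$ and a positive integer $b$, one can partition $P$ into $b$ parts so that each part meets each given set $W$ in at most $2|W|/b+\log(Mb)$ points. This takes deterministic time polynomial in $|P|$, $M$ and $b$.
\end{lemma}

\begin{construction}\label{constr}
Let $k\le\sqrt n$, and let $q$ be the power of two with $2\sqrt n\le q<4\sqrt n$. Index the information bits by $P=\F_q^2$, and fix $2k$ slopes. For $i\in P$, let $Z_i$ be the union of the lines through $i$ with these slopes, with $i$ removed. For $i\ne i'$, let $X_{i,i'}$ consist of the points of $Z_i\cap Z_{i'}$ that are not on the line through $i$ and $i'$. Put $X_{i,i}=\emptyset$. A point of $X_{i,i'}$ is determined by two slopes, so $|X_{i,i'}|\le4k^2$. Set
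$$
K=\lceil q/k\rceil\ge2,\quad\lambda=13\ell,\quad z=3\ell,\quad T=\lambda z^2.
$$
In each use of Lemma~\ref{lem:derand} below, $\log(Mb)\le4\ell$.

First apply the lemma to the sets $P$, $Z_i$ and $X_{i,i'}$ to split $P$ into $k^2$ \textit{cells}. Every cell $C$ satisfies $|C|\le2K^2+4\ell$, $|C\cap Z_i|\le4K+4\ell$ and
\begin{equation}\label{eq:cell}
|C\cap X_{i,i'}|\le\lambda.
\end{equation}
Next split each cell $C$ into $K$ blocks, $T$ times in succession. Each time apply the lemma to $C$, the sets $C\cap Z_i$, and the blocks of $C$ already defined. Every block has size at most $4K+8\ell$. Since $2(4K+8\ell)/K+4\ell\le\lambda$, any distinct blocks $B,B'$ satisfy
\begin{equation}\label{eq:block}
|B\cap Z_i|\le\lambda,\qquad|B\cap B'|\le\lambda.
\end{equation}

The code stores the information bits, their sums along the $2kq$ lines with the fixed slopes, and check bits protecting each block against $\lambda(z+T)$ erasures.
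\end{construction}

\begin{theorem}\label{thm:explicit}
For $k\le\sqrt n$, a systematic $k$-batch code of dimension $n$ and redundancy $O(k\sqrt n\log^8n)$ can be constructed in deterministic time polynomial in $n$.
\end{theorem}
\begin{proof}
Construction~\ref{constr} has $k^2KT=O(kq\ell^3)$ blocks with $O(\ell^5)$ check bits each. It suffices to show that it is a $k$-batch code and then shorten it to dimension $n$.

Let $i_1,\ldots,i_k$ be the requested points. For $a=1,\ldots,k$, choose uniformly one of the fixed slopes not yet used. Let $S_a$ be the line through $i_a$ with this slope, with $i_a$ removed. The set $S_a$ and the stored sum of its line recover $x_{i_a}$, and these $k$ stored sums are different coordinates. Given the past, each point lies in $S_a$ with probability at most $1/k$. As the slopes are distinct, $S_a\cap S_{a'}\subset X_{i_a,i_{a'}}$ for $a\ne a'$.

Request $a$ makes a demand at each point of $S_a$ that lies in an earlier set $S_{a'}$. Its demands in a cell $C$ are at the points of $S_a\cap W_{a,C}$, where
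$$
W_{a,C}:=\bigcup_{a'<a}\big(S_{a'}\cap X_{i_a,i_{a'}}\cap C\big).
$$
Let $Y_{a,C}=|S_a\cap W_{a,C}|$ if $|W_{a,C}|\le\lambda z$, and let $Y_{a,C}=0$ otherwise. Consider the inequalities
$$
\sum_a|S_a\cap B|\le\lambda z,\quad|W_{a,C}|\le\lambda z,\quad\sum_aY_{a,C}\le\lambda z^2.
$$
By~\eqref{eq:block} and~\eqref{eq:cell}, the first two left sides are bounded by sums of at most $k$ terms, each at most $\lambda$ and of conditional mean at most $\lambda/k$. The set $W_{a,C}$ is determined before $S_a$ is chosen, so $Y_{a,C}$ is at most $\lambda z$ and has conditional mean at most $\lambda z/k$. By~\eqref{eq:tail}, each inequality fails with probability at most $en^{-3}$. There are $O(n^2)$ of them, so some choice of slopes satisfies them all.

For this choice every cell contains at most $T$ demands. Give the demands in a cell different partitions of that cell, and match each demand to the block of its partition that contains it. A matched block has at most $\lambda z$ points in $\bigcup_aS_a$, and by~\eqref{eq:block} at most $\lambda T$ points in other matched blocks. Its remaining points and its check bits therefore recover the demanded bit, and they are used for nothing else.
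\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have shown that a PIR code can be turned into a batch code for the same number of requests, at a cost of about one footprint. With codes from finite geometry this improves the published exponent of the redundancy for every $k=n^\epsilon$, $0<\epsilon<1$.

We have not determined whether $r_B(n,k)\le n^{o(1)}\sqrt{nk}$ for all $k\le n$, which would match~\eqref{eq:lower}. By Remark~\ref{rem:mult}, only bits that are requested many times stand in the way. By Theorem~\ref{thm:main}, it would suffice to find systematic $k$-PIR codes of that redundancy with recovering sets of size $n^{o(1)}\sqrt{n/k}$. It would also be of interest to attain all the bounds of Theorem~\ref{thm:exp} explicitly.

\appendix
\begin{proof}[Proof of Lemma~\ref{lem:perm}]
Choose the permutations independently and uniformly. For $d\ne d'$ and $v,v'\in[n]$, let $X=|\sigma_d^{-1}(Z_v)\cap\sigma_{d'}^{-1}(Z_{v'})|$. Condition on $\sigma_d$. The number $2^X$ counts the subsets of $\sigma_d^{-1}(Z_v)$ that lie in $\sigma_{d'}^{-1}(Z_{v'})$, and a subset of size $t$ does so with probability at most $(|Z_{v'}|/n)^t$. Thus $\E2^X\le(1+b/n)^b\le e^\beta$ and $\Pr(X>2\beta+3\ell)\le n^{-3}$. With probability $1-o(1)$ we therefore have
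\begin{equation}\label{eq:cross}
|Z_i^d\cap Z_{i'}^{d'}|\le2\beta+3\ell\quad\text{for all $i,i'$ and all $d\ne d'$.}
\end{equation}

Put $w(v,v')=|Z_v\cap Z_{v'}|$. By hypothesis, $\sum_vw(v,v')\le b^2$ for every $v'$. In a given pattern, call $i\in I$ \textit{light for $d$} if
$$
\sum_{i'\in I\setminus\{i\}}\pi_{i'}\,w(\sigma_d(i),\sigma_d(i'))\le64\beta.
$$
Fix $d$ and a pattern with $|I|=s\ge1$. We show that with probability at least $1-2^{-s}$ some element is light for $d$.

Suppose that none is. Give each pair $\{i,i'\}\subset I$ the weight $\pi_i\pi_{i'}w(\sigma_d(i),\sigma_d(i'))$, and let $A$ be the larger side of a cut of maximum weight. In such a cut every vertex sends at least half of its weight across. Hence $|A|\ge s/2$, and $\sigma_d(A)$ is contained in
$$
U_A:=\Big\{v:\sum_{i'\in I\setminus A}\pi_{i'}\,w(v,\sigma_d(i'))>32\beta\Big\}.
$$
Now fix any $A\subset I$ with $|A|\ge s/2$, and condition on the values of $\sigma_d$ on $I\setminus A$. This determines $U_A$, and $|U_A|\le b^2/(32\beta)=n/32$. The set $\sigma_d(A)$ is uniformly distributed among the $|A|$-subsets of at least $n/2$ remaining values. It lies in $U_A$ with probability at most $16^{-|A|}\le4^{-s}$. Summing over at most $2^s$ sets $A$ gives the bound $2^{-s}$.

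By independence, the probability that no element is light for any $d$ is at most $2^{-3\ell s}\le n^{-3s}$. There are at most $(nk)^s\le n^{2s}$ patterns of size $s$. So with probability $1-o(1)$, every nonempty pattern has an element that is light for some $d$. Fix permutations with this property that also satisfy~\eqref{eq:cross}.

Given a pattern, take an element $i$ that is light for some $d$, set $d(i)=d$, delete $i$, and repeat with the remaining pattern. Note that $|Z_i^d\cap Z_{i'}^d|=w(\sigma_d(i),\sigma_d(i'))$. Charge each pair with $d(i)=d(i')$ to the element deleted first. These pairs contribute at most $\sum_i64\beta\pi_i\le64\beta$ to~\eqref{eq:overlap}. By~\eqref{eq:cross}, the other pairs contribute at most $2\beta+3\ell$. Since $\beta\ge1$, the total is at most $70\beta\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
In each partition, put each element into a uniformly random block, with all choices independent. By~\eqref{eq:tail}, a given pair $(B,Z)$ violates the first property with probability at most $en^{-3}$. There are $O(n^2\ell^4)$ such pairs.

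Fix a family $\cU$ of $u$ blocks, $1\le u\le140\beta\ell$, of which $p_tb$ belong to the $t$th partition. Let $N_j$ be the number of its blocks containing $j$. The variables $N_j$ are independent, and $\exc(\cU)=\sum_j\max(N_j-1,0)$. Since $\sum_tp_t=u/b$,
\begin{align*}
\E2^{\max(N_j-1,0)}&=\tfrac12\big(\E2^{N_j}+\Pr(N_j=0)\big)\\
&=\tfrac12\Big(\prod_t(1+p_t)+\prod_t(1-p_t)\Big)\\
&\le\cosh(u/b)\le e^{u^2/(2b^2)}.
\end{align*}
Thus $\E2^{\exc(\cU)}\le e^{u^2/(2\beta)}\le e^{70\ell u}\le2^{101\ell u}$. By Markov's inequality, $\cU$ violates the second property with probability at most $n^{-3u}$. There are at most $(Tb)^u\le n^{2u}$ families of size $u$. So both properties hold with probability $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
Fix $A\subset\F_q$ with $|A|=k$. Consider the binary vectors indexed by $\F_q^2$ whose sum is zero on every line $y=ax+c$ with $a\in A$. Each coordinate has $k$ disjoint recovering sets of size $q-1$. The redundancy is the rank of the indicator functions of these lines, which is the same over $\F_2$ and over $\F_q$.

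The indicator of a line is $1+(y+ax+c)^{q-1}$. It is a linear combination of the functions $(y+ax)^t$, $0\le t<q$. Let $\wt(t)$ be the number of ones in the binary expansion of $t$. By Lucas' theorem, for fixed $t$ the $k$ functions $(y+ax)^t$, $a\in A$, lie in the span of $2^{\wt(t)}$ monomials. Hence the rank is at most
$$
\sum_{t<q}\min(k,2^{\wt(t)})\le\sum_{t<q}k^{1-u}2^{u\wt(t)}=k^{1-u}(1+2^u)^h.
$$
The case $u=1$ shows that the dimension is at least $q^2-3^h\ge q^2/2$. Any information set gives a systematic encoder.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mult}]
Call $f\in\F_q[X_1,\ldots,X_m]$ admissible if, on every line, the restriction of $f$ and some univariate polynomial of degree less than $s(q-1)$ have the same Hasse derivatives of order less than $s$ at all points of $\F_q$. The lifted multiplicity code lists, for admissible $f$, all Hasse derivatives $f^{(\mathbf i)}(w)$ with $|\mathbf i|<s$ and $w\in\F_q^m$. It is $\F_q$-linear. By the main theorem of~\cite{hppvy} (with $r=s$ there), for powers of two $s<q$ its rate is $1-O(s^{-1}(q/s)^{-\gamma_m})$, with a constant depending only on $m$.

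For $w\in\F_q^m$ and $j<s$, define a polynomial in $v\in\F_q^{m-1}$ by
$$
H_{w,j}(v):=\sum_{|\mathbf i|=j}f^{(\mathbf i)}(w)\,(1,v)^{\mathbf i}.
$$
It has degree at most $j<q$, and its coefficients are the derivatives of order $j$ at $w$. Choose $V_j\subset\F_q^{m-1}$ so that evaluation on $V_j$ is a bijection from the polynomials of degree at most $j$ to $\F_q^{V_j}$. Store the values $H_{w,j}(v)$, $v\in V_j$, in place of the coefficients. This is a change of basis at each point $w$, so the rate is unchanged.

For any $v'$, the value $H_{w,j}(v')$ is the $j$th Hasse derivative at $\tau=0$ of $f(w+\tau(1,v'))$. The symbols at the other $q-1$ points of this line give its derivatives of order less than $s$ at all $\tau\ne0$. By Hermite interpolation they determine the associated polynomial of degree less than $s(q-1)$, and hence $H_{w,j}(v')$. Different $v'$ use disjoint sets of points.

A stored symbol $H_{w,j}(v)$ is in turn determined by the values of $H_{w,j}$ at any $s$ other points of a line through $v$ in $\F_q^{m-1}$. There are at least $q^{m-2}$ such lines, and they meet only in $v$. Each contains $\lfloor(q-1)/s\rfloor\ge q/(2s)$ disjoint $s$-sets avoiding $v$. So every stored symbol has $q^{m-1}/(2s)$ disjoint recovering sets, and recovery is linear. Write each symbol as $\log q$ bits and choose an information set of the resulting binary code.
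\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:derand}]
For a uniformly random map $g:P\to[b]$, the sum
$$
\Phi=\sum_W\sum_{c\in[b]}2^{|W\cap g^{-1}(c)|}(1+1/b)^{-|W|}
$$
has mean $Mb$. Given some values of $g$, its conditional mean is a sum of $Mb$ explicit products. Fix the values one at a time without increasing this mean. At the end every term of $\Phi$ is at most $Mb$. The claim follows because $\log(1+1/b)\le2/b$.
\end{proof}
\end{document}
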